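# Limit theorems for the shrinking target problem without rates of mixing.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B_n$ be nested balls about a point $p$, let $S_n$ count the times $k\le n$ with $T^kx\in B_k$, and put $E_n=\sum_{k\le n}\mu(B_k)$. Haydn, Nicol, Vaienti and Zhang left open whether non-uniformly hyperbolic diffeomorphisms satisfy the strong Borel–Cantelli property $S_n/E_n\to1$ and a central limit theorem (CLT) for $S_n$. We treat both questions at almost every centre, for every ergodic hyperbolic SRB measure in any dimension, with no assumption on the rate of mixing. The strong Borel–Cantelli property always holds. At the critical rate $\mu(B_n)=1/n$, under the usual thin annulus condition, the number of clusters of hits is always asymptotically normal about its median, with variance $\log n$. For $S_n$ itself we give a necessary and sufficient condition. We deduce the CLT for Anosov diffeomorphisms, Hénon maps and billiards, and we exhibit non-uniformly hyperbolic attractors for which the CLT in its original form is false.

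## 1 Introduction

Let $(T,X,\mu)$ be an ergodic system and let $B_n$ be balls shrinking to a point $p$. Put
$$S_n=\sum_{k=1}^n1_{B_k}\circ T^k,\qquad E_n=\sum_{k=1}^n\mu(B_k),$$
and assume $E_n\to\infty$. The balls have the strong Borel–Cantelli (SBC) property if $S_n/E_n\to1$ almost surely. Borel–Cantelli results are known for uniformly and partially hyperbolic systems [CK, Do] and for many interval maps [Ki, Go, GNO]. For non-uniformly hyperbolic systems the SBC property was obtained in [HNPV] from a sufficiently fast decay of correlations. At the critical rate $\mu(B_n)=1/n$ that paper needs exponential decay and a short returns condition. For general nested sets some rate of mixing is necessary [DMR].

Haydn, Nicol, Vaienti and Zhang [HNVZ] proved $(S_n-E_n)/\sqrt{\log n}\to N(0,1)$ at the critical rate for expanding maps with a spectral gap; see [HNTV, DH] for refinements. They asked whether a CLT holds for Anosov and non-uniformly hyperbolic diffeomorphisms, and noted that for the latter even the SBC property was unknown. Invariance principles have since been proved for certain targets in hyperbolic maps with singularities [CYZ], and for balls in Axiom A systems [RS]. Both need the variance to grow like a power of $n$, which excludes the critical rate.

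We work with systems modelled by a Young tower whose return time $\tau$ is merely integrable. These include all ergodic hyperbolic SRB measures of $C^{1+\alpha}$ diffeomorphisms. Two effects can spoil the CLT in this generality. Very long excursions carry mass which a typical orbit has not yet seen, and this moves $S_n$ away from its mean. Also, one excursion may hit the target many times. Our main result says that at the critical rate these are the only obstructions. If $V_n$ counts hits which are close in time only once, then at almost every centre
$$\frac{V_n-\operatorname{med}V_n}{\sqrt{\log n}}\to N(0,1),\qquad \operatorname{med}V_n\sim\log n,$$
where med denotes a median. The only assumption on the balls is the thin annulus condition of [HNVZ, Remark 2.2].

We then determine when each effect matters (Theorem 3.1). For towers of first return type, $S_n$ is always asymptotically normal, and it may be centred at $E_n$ if and only if $\sum_{j\ge n}\mathbb P(\tau>j)=o(1/\sqrt{\log n})$. For general towers of Lipschitz maps, $\tau\in L^{4/3}$ suffices, and this exponent cannot be lowered. If $\tau\in L^2$, the CLT holds at every rate of shrinking (Theorem 4.1). The SBC property holds at every rate under integrability alone, and for SRB measures it needs no annulus condition (Theorem 5.1).

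Several tools are borrowed. Excursions are made independent by the regeneration construction of [La, Be, CFF], brought to towers in [Ko]. Short returns are controlled by differentiation of measures, as in [Co, Sau]. Lemma 2.1(II) is Stone's lemma [St], and Lemma 2.3 is in the spirit of the Chen–Stein method [AGG]. The main new steps are Proposition 2.4 and the covering inequality of Lemma 5.2. In both, an average over the centre replaces a rate of mixing.

Section 2 contains the setting and the basic estimates. Sections 3 and 4 prove the central limit theorems and Section 5 the SBC property. Applications and counterexamples are in Section 6, followed by a discussion. The Appendices construct the towers and verify the annulus condition.

## 2 The setup.

Throughout, $X$ is a Borel subset of a closed Riemannian manifold of dimension $D$, and $\mu$ is a non-atomic probability measure preserved by $T:X\to X$. Balls are closed. A *target at $p$* is a sequence $B_n=B(p,r_n)$ with $r_n\downarrow0$ and $E_n\to\infty$. A time $k\ge1$ with $T^kx\in B_k$ is a *hit*. Following the practice of extreme value theory, we count clusters of hits by
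$$V_n=\#\{\text{hits }k\le n:\ \text{there is no hit in }[k-k/E_k,\,k)\}.$$

**Assumption (A):** There are $C,\kappa>0$ such that $\mu\{x:|d(x,p)-r_n|\le\delta\}\le C\delta^\kappa$ for all $n$ and all $\delta>0$.

A target satisfying (A) is called *regular*. Letting $n\to\infty$ in (A) gives
$$\mu(B(p,s))\le Cs^\kappa\quad\text{for all }s>0.\tag{2.1}$$

Let $\mathcal A$ be a countable probability space, and let $\sigma$ be the shift on $\Omega=\mathcal A^{\mathbb Z}$ with the product measure $\mathbb P$. Let $\tau:\mathcal A\to\{1,2,\dots\}$ have finite mean $\bar\tau$, and let $\pi:\Omega\to X$ be measurable. Write $\tau_i=\tau(\omega_i)$. The points $x_{i,\ell}=T^\ell\pi(\sigma^i\omega)$, $0\le\ell<\tau_i$, form the $i$-th *excursion*. Put $\phi_B=\#\{\ell:x_{0,\ell}\in B\}$. We call this a *tower* for $(T,X,\mu)$ if, off a null set:

* (T1) $\pi\circ\sigma=T^{\tau_0}\circ\pi$;
* (T2) $\mathbb E\phi_B=\bar\tau\mu(B)$ for all Borel sets $B$;
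* (T3) if $\omega_j=\omega'_j$ for $|j|\le m$, then $d(x_{0,\ell},x'_{0,\ell})\le C_0\theta^m$ for all $\ell<\tau_0$, where $\theta<1$.

In Sections 2–5 we assume that a tower is given. Appendix 8.1 shows that hyperbolic SRB measures and the usual Young towers provide one.

Let $\Delta=\{(\omega,\ell):0\le\ell<\tau_0\}$, with the probability measure $\mu_\Delta=\bar\tau^{-1}\mathbb P\times\text{counting}$. Under $\mu_\Delta$ the point $x_{0,\ell}$ has law $\mu$. Thus $\mu$ is ergodic, and periodic points have measure zero. We write $o_P$ and $O_P$ for bounds in $\mu_\Delta$-probability. Such bounds follow from the same bounds under $\mathbb P$, by absolute continuity.

Some statements use the following condition. It holds everywhere if $\tau\in L^2$, and it is typical of towers built from first returns.

**Assumption (L):** $\phi_U\in L^2(\mathbb P)$ for some neighbourhood $U$ of $p$.

By (T3) there are points $x^{(m)}_{0,\ell}$, depending only on $\omega_{-m},\dots,\omega_m$, within $C_0\theta^m$ of $x_{0,\ell}$. For a regular target put $\phi^\pm=\#\{\ell:d(x^{(m)}_{0,\ell},p)\le r_n\pm C_0\theta^m\}$. These *approximations of order $m$* satisfy, with $\vartheta=\theta^\kappa$,
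$$\phi^-\le\phi_{B_n}\le\phi^+\le\tau_0,\qquad \mathbb E(\phi^+-\phi^-)\le C\vartheta^m.\tag{2.2}$$

Except in Section 5, the null set of excluded centres does not depend on the target.

### 2.1 Some facts about balls

Let $\hat B(p,a)=\{x:\mu(B(p,d(p,x)))\le a\}$. This set has measure at most $a$, and it contains every ball about $p$ of measure at most $a$. For $h\ge0$ on $\Delta$ put
$$\langle h\rangle_B=\frac1{\mu(B)}\int_\Delta h\,1_B(x_{0,\ell})\,d\mu_\Delta.$$

**Lemma 2.1.** *There is a constant $N_0$ such that:*

*(I) If some balls have a common point and none contains the centre of another, there are at most $N_0$ of them.*

*(II) $\mu\{p:x\in\hat B(p,a)\}\le N_0a$ for all $x$ and $a$. Hence for every $W\ge0$ on $\Omega$,*
$$\int\mathbb E[W\phi_{\hat B(p,a)}]\,d\mu(p)\le N_0a\,\mathbb E[W\tau_0].\tag{2.3}$$

*(III) If $h_J\in L^1(\mu_\Delta)$ and $h_J\downarrow0$ a.e., then $\lim_J\limsup_{r\to0}\langle h_J\rangle_{B(p,r)}=0$ for a.e. $p$.*

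*(IV) For a.e. $p$ we have $\mu(B(p,r))\ge r^{D+1}$ for all small $r$.*

**Proof:** Part (I), the Besicovitch covering theorem and the differentiation theorem hold on closed Riemannian manifolds [Fe, §§2.8–2.9].

For (II), cover the set of such $p$ by a subfamily of the balls $B(p,d(p,x))$ of bounded multiplicity. All these balls contain $x$, so their number is bounded, and each has measure at most $a$. Fubini's theorem gives (2.3).

For (III), apply the differentiation theorem to the conditional expectations of $h_J$ given $x_{0,\ell}$, which decrease to zero.

For (IV), a cover by $O(r^{-D})$ balls of radius $r/2$ gives $\mu\{p:\mu(B(p,r))\le r^{D+1/2}\}\le Cr^{1/2}$. Apply the Borel–Cantelli lemma along $r=2^{-k}$. ∎

### 2.2 Short returns

Write $\phi_r=\phi_{B(p,r)}$.

**Lemma 2.2.** *For a.e. $p$ satisfying (2.1), the following hold as $r\to0$.*

*(I) $\sum_{1\le j\le\log^2r}\mathbb E[\phi_r\cdot\phi_r\circ\sigma^j]=o(\mu(B(p,r)))$.*

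*(II) $\mathbb E[\phi_r;\phi_r\ge2]=o(\mu(B(p,r)))$. Under (L), also $\mathbb E[\phi_r^2;\phi_r\ge2]=o(\mu(B(p,r)))$.*

*(III) If $T$ is Lipschitz, there is $c>0$ such that $B(p,r)\cap T^{-k}B(p,r)=\emptyset$ for $1\le k\le c\log(1/r)$.*

**Proof:** (I) On $\Delta$ define
$$g_{j,s}=\#\{\ell':d(x_{0,\ell},x_{j,\ell'})\le s\},\qquad h_j=g_{j,2s_j}\,1\{\mu(B(x_{0,\ell},6s_j))\le j^{-2}\},\qquad s_j=e^{-\sqrt j}.$$
Let $y$ and $y_{\ell'}$ be the approximations of order $\lfloor j/3\rfloor$ to $x_{0,\ell}$ and $x_{j,\ell'}$. They use disjoint sets of coordinates, and for large $j$ their error is at most $s_j$. So
$$h_j\le\#\{\ell':d(y,y_{\ell'})\le4s_j\}\,1\{\mu(B(y,5s_j))\le j^{-2}\}.$$
Given $y$, the first factor has mean at most $\bar\tau\mu(B(y,5s_j))$. Hence $\int h_j\,d\mu_\Delta\le\bar\tau j^{-2}$ for large $j$.

By (2.1), $\mu(B(p,7s_j))\le j^{-2}$ for all $j\ge J$ once $J$ is large. Since $r\le s_j$ for $j\le\log^2r$,
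$$\sum_{J\le j\le\log^2r}\mathbb E[\phi_r\cdot\phi_r\circ\sigma^j]\le\bar\tau\mu(B(p,r))\Big\langle\sum_{j\ge J}h_j\Big\rangle_{B(p,r)}.$$
By Lemma 2.1(III), the last factor is small when $J$ is large and $r$ is small.

For fixed $j\ge1$, the $j$-th term is at most $\bar\tau\mu(B(p,r))\langle g_{j,2r}\rangle_{B(p,r)}$. Now $g_{j,s}\le\tau_j\in L^1(\mu_\Delta)$, and $g_{j,s}\downarrow0$ as $s\downarrow0$ because periodic points are null. Lemma 2.1(III) applies again.

(II) Let $g_s=\#\{\ell'\ne\ell:d(x_{0,\ell},x_{0,\ell'})\le s\}$. Lemma 2.1(III) applied to $\min(g_s,1)$ gives the first claim. For the second, take $U$ in a countable base and count in $g_s$ only pairs of points of $U$. This function is integrable when $\phi_U\in L^2$. The same lemma then gives $\mathbb E\phi_r(\phi_r-1)=o(\mu(B(p,r)))$.

(III) Almost everywhere on $\Delta$ we have $h_j=0$ for large $j$. If $p=x_{0,\ell}$ and $T^kp=x_{j,\ell'}$, then $k\ge j$. So for a.e. $p$ satisfying (2.1), $d(p,T^kp)\ge s_k$ for large $k$. As $p$ is not periodic, $d(p,T^kp)\ge c_1e^{-k}$ for all $k\ge1$. If $B(p,r)$ meets $T^{-k}B(p,r)$, then $d(p,T^kp)\le(1+\operatorname{Lip}(T)^k)r$, and the claim follows. ∎

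### 2.3 Decorrelation of excursions

Fix a regular target at a point $p$ for which Lemmas 2.1(IV) and 2.2 hold. Take nondecreasing integers $k_i\to\infty$ and levels $L_i\in(0,\infty]$. Put
$$Y_i=\min(\phi_{B_{k_i}},L_i)\circ\sigma^i,\qquad Z_n=\sum_{i=1}^nY_i,\qquad \alpha_i=\bar\tau\mu(B_{k_i}).$$
We write $\mathbf i=\sqrt{-1}$.

**Lemma 2.3.** *(I) For $j>i$ we have $|\operatorname{Cov}(Y_i,Y_j)|\le C\vartheta^{(j-i)/3}$. Moreover $\sum_{j>i}|\operatorname{Cov}(Y_i,Y_j)|=o(\alpha_i)$.*

*(II) If $\sum\alpha_i=\infty$, then uniformly in $t\in\mathbb R$,*
$$\Big|\mathbb Ee^{\mathbf itZ_n}-\exp\sum_{i\le n}\mathbb E(e^{\mathbf itY_i}-1)\Big|\le t^2\cdot o\Big(\sum_{i\le n}\alpha_i\Big).$$

**Proof:** Put $\xi_j=e^{\mathbf itY_j}-1$ and $F_i=e^{\mathbf itZ_i}-e^{\mathbf itZ_{i-1}}$. With the covariance taken bilinear, we claim that for $i<j$
$$|\operatorname{Cov}(\xi_j,F_i)|\le t^2\gamma_{ij},\qquad\gamma_{ij}=\min\big(\mathbb EY_iY_j+\alpha_i\alpha_j,\ C\vartheta^{(j-i)/3}\big).\tag{2.4}$$
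The first bound follows from $|\xi_j|\le|t|Y_j$ and $|F_i|\le|t|Y_i$.

For the second, approximate $Y_j$ to order $\lfloor(j-i)/3\rfloor$, and each $Y_l$ with $l\le i$ to order $\lfloor(j-l)/3\rfloor$. Then $Y_j^\pm$ is independent of $(Y_l^\pm)_{l\le i}$. Let $\xi'$ and $F'$ be formed from the lower approximations. They are independent, so
$$\operatorname{Cov}(\xi_j,F_i)=\operatorname{Cov}(\xi_j-\xi',F_i)+\operatorname{Cov}(\xi',F_i-F').$$
We have
$$|\xi_j-\xi'|\le|t|(Y_j^+-Y_j^-),\quad|F_i|\le|t|Y_i^+,\quad|\xi'|\le|t|Y_j^+,\quad|F_i-F'|\le2|t|\sum_{l\le i}(Y_l^+-Y_l^-).$$
In each covariance the two majorants are independent. Now (2.2) gives (2.4).

Next, $\sum_{j>i}\gamma_{ij}=o(\alpha_i)$. Let $r$ be the radius of $B_{k_i}$. As the balls are nested, Lemma 2.2(I) shows that the terms with $j-i\le\log^2r$ contribute at most $o(\alpha_i)+\alpha_i^2\log^2r$. This is $o(\alpha_i)$ by (2.1). The other terms contribute $O(\vartheta^{(\log^2r)/3})$, which is $o(\alpha_i)$ by Lemma 2.1(IV).

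Dividing (2.4) by $t^2$ and letting $t\to0$ proves (I). For (II), iterate
$$\mathbb Ee^{\mathbf itZ_j}=(1+\mathbb E\xi_j)\,\mathbb Ee^{\mathbf itZ_{j-1}}+\sum_{i<j}\operatorname{Cov}(\xi_j,F_i).$$
The numbers $1+\mathbb E\xi_j$ and $\exp\mathbb E\xi_j$ have modulus at most $1$ and differ by at most $t^2\alpha_j^2$. So the total error is at most $t^2\big(\sum_{i<j\le n}\gamma_{ij}+\sum_{j\le n}\alpha_j^2\big)$. ∎

### 2.4 A deterministic clock

Realize the initial point as $x=x_{0,\ell_0}$, where $(\omega,\ell_0)$ has law $\mu_\Delta$. Excursion $i\ge1$ starts at time $t_i=\tau_0-\ell_0+\tau_1+\dots+\tau_{i-1}\ge i$. Let $H_i$ be the number of hits $k\le n$ which occur during it. Then $|S_n-\sum_{i\ge1}H_i|\le\tau_0$.

We replace the random times $t_i$ by the truncated means
$$b_i=\sum_{j=1}^i\mathbb E\min(\tau,j),\qquad 1\le b_i-b_{i-1}\le\bar\tau.$$
Let $N=\max\{i:b_i\le n\}$. Put $\Phi_i=\phi_{B_{\lceil b_i\rceil}}\circ\sigma^i$ for $i\le N$, and $\Phi_i=0$ for $i>N$. Let $c_n=\sum_i\mathbb E\Phi_i$.

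We have $\bar\tau=(b_i-b_{i-1})+\mathbb E(\tau-i)^+$. Comparison with the integral of the monotone function $u\mapsto\mu(B_{\lceil u\rceil})$ therefore gives
$$c_n=E_n+\sum_{i\le N}\mathbb E(\tau-i)^+\,\mu(B_{\lceil b_i\rceil})+O(1),\qquad\text{and so }c_n\sim E_n.\tag{2.5}$$

**Proposition 2.4.** *For a.e. $p$ and every regular target at $p$, we have $\sum_{i\ge1}|H_i-\Phi_i|=o_P(\sqrt{E_n})$ in each of the following cases:*

*(a) $\sup_nn\mu(B_n)<\infty$;*

*(b) $\tau\in L^2$;*

*(c) $\mu(B_n)\asymp n^{-\gamma}$ with $0<\gamma<1$, and $\tau\in L^\beta$ with $\beta=2/(1+\gamma)$.*

**Proof:** Put $m_i=\lfloor\log^2i\rfloor$ and $w_i=\sqrt i+i/E_n^2$. Call $i$ *good* if
$$\tau_{i-m_i}+\dots+\tau_{i-1}\le\sqrt i\quad\text{and}\quad\tau_i\le w_i,$$
and *bad* otherwise. In this proof $B_u$ means $B_{\lceil u\rceil}$ for $0<u\le n$, and $\emptyset$ for $u>n$.

*Step 1: good excursions.* Let $t_i'=\sum_{j=1}^i\min(\tau_j,j)$, which has mean $b_i$. Put
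$$\rho_i=|t'_{i-m_i-1}-b_{i-m_i-1}|+3w_i.$$
Almost surely $\tau_j\le j$ for large $j$. So $t_{i+1}-t_i'$ is eventually constant, and $t'_i-b_i=o(i)$. Hence there is a random $i_0$, independent of $n$, with the following property for large $n$: if $i\ge i_0$ is good, every time $k$ in excursion $i$ satisfies $|k-b_i|\le\rho_i\le b_i/2$. For these $i$,
$$|H_i-\Phi_i|\le G_i:=(\phi_{B_{b_i-\rho_i}}-\phi_{B_{b_i+\rho_i}})\circ\sigma^i\cdot1\{\rho_i\le b_i/2\}.$$
The indices $i<i_0$ contribute $O_P(1)$.

The approximations of order $m_i$ to excursion $i$ are independent of $\rho_i$, and $\sum\vartheta^{m_i}<\infty$. Conditioning on $\rho_i$ and using (2.2),
$$\sum_i\mathbb EG_i\le C+\bar\tau\sum_{k\le n}\mu(B_k\setminus B_{k+1})\ \mathbb E\,\#\{i:|b_i-k|\le\rho_i\le b_i/2\}.$$
The indices counted here satisfy $i\le b_i\le2k$, and the $b_i$ are $1$-separated. So there are at most $1+2\max_{i\le2k}\rho_i$ of them. Grouping $k$ into dyadic blocks gives
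$$\sum_i\mathbb EG_i\le C+C\sum_{2^j\le n}\mu(B_{2^j})\Big(1+\mathbb E\max_{i\le2^{j+2}}\rho_i\Big).\tag{2.6}$$

Put $q_j=2^j\mu(B_{2^j})$ and $\eta_j^2=2^{-j}\mathbb E\min(\tau,2^j)^2$. Then
$$\sum_{2^j\le n}q_j\le2E_n,\qquad\sum_j\eta_j^2\le4\bar\tau,\qquad\eta_j\ge2^{-j/2}.$$
By Doob's inequality, the last expectation in (2.6) is at most $C2^j(\eta_j+E_n^{-2})$. Therefore
$$\sum_i\mathbb EG_i\le C+C\sum_{2^j\le n}q_j\eta_j.$$

In case (a) the $q_j$ are bounded. By Cauchy–Schwarz, the terms with $j>J$ sum to at most $C(E_n\sum_{j>J}\eta_j^2)^{1/2}$. As $J$ is arbitrary, $\sum\mathbb EG_i=o(\sqrt{E_n})$.

In case (b) we have $\eta_j\le C2^{-j/2}$. For fixed $M$, the terms with $2^j\le ME_n$ sum to $o(\sqrt{E_n})$, since $\mu(B_{2^j})\to0$. The others sum to at most $C\sqrt{E_n/M}$. Again $\sum\mathbb EG_i=o(\sqrt{E_n})$.

*Step 2: bad excursions in case (a).* Choose an integer $K$ with $\mu(B_i)\le K/i$ for all $i$. Both $H_i$ and $\Phi_i$ are at most $\hat\Phi_i=\phi_{\hat B(p,K/i)}\circ\sigma^i$. By (2.3), independence and Markov's inequality,
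$$\int\sum_i\mathbb E[\hat\Phi_i;\ \tau_{i-m_i}+\dots+\tau_{i-1}>\sqrt i\,]\,d\mu(p)\le C\sum_im_ii^{-3/2}<\infty.$$
So for a.e. $p$ these excursions contribute $O_P(1)$. So do those with $\tau_i>i$, which are finite in number.

For the rest put
$$\beta_k(p)=\sum_i\mathbb E[\hat\Phi_i;\ 2^k\tau_i\le i<2^{k+1}\tau_i],\qquad k\ge0.$$
By (2.3), $\int\beta_k\,d\mu\le N_0K\bar\tau$. Hence $\beta_k(p)\le C(p)(k+1)^2$ for a.e. $p$. If $w_i<\tau_i\le i$, then $i$ appears in some $\beta_k$ with $2^k<E_n^2$. Altogether
$$\sum_{i\text{ bad}}(H_i+\Phi_i)=O_P(\log^3E_n).\tag{2.7}$$

*Step 3: bad excursions in case (b).* Almost surely $\tau_j\le\sqrt j/2$ for large $j$. The probability that two of $\tau_{i-m_i},\dots,\tau_{i-1}$ exceed $i^{2/5}$ is $O(m_i^2i^{-8/5})$, which is summable. So all large $i$ are good.

*Step 4: case (c).* By the Marcinkiewicz–Zygmund law, $t_i=\bar\tau i+o(i^{1/\beta})$ almost surely. Also $\bar\tau i-b_i=O(i^{2-\beta})=o(i^{1/\beta})$. So for any $\varepsilon>0$, the argument of Step 1 applies to all large $i$ with $\rho_i=\varepsilon i^{1/\beta}$. Then (2.6) is at most $C+C\varepsilon n^{1/\beta-\gamma}\le C+C\varepsilon\sqrt{E_n}$. ∎

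## 3 The critical rate.

Let $\Lambda_n(j)=\sum_{i\le N}\mathbb P(\Phi_i=j)$. This is the expected number of excursions with $j$ hits, measured with the deterministic clock.

**Theorem 3.1.** *Suppose $(T,X,\mu)$ has a tower. For a.e. $p$, every regular target at $p$ with $\sup_nn\mu(B_n)<\infty$ has the following properties.*

*(I) $\operatorname{med}V_n\sim E_n$, and in distribution*
$$\frac{V_n-\operatorname{med}V_n}{\sqrt{E_n}}\to N(0,1).$$

*(II) $(S_n-\operatorname{med}S_n)/\sqrt{E_n}\to N(0,1)$ if and only if*
$$\sum_{j\ge2}\Lambda_n(j)\min(j^2/E_n,1)\to0.\tag{3.1}$$

*(III) Under (L), $(S_n-c_n)/\sqrt{E_n}\to N(0,1)$. If also $\mu(B_n)\asymp1/n$, then $(S_n-E_n)/\sqrt{E_n}\to N(0,1)$ if and only if*
$$\mathbb E(\tau-n)^+=o(1/\sqrt{\log n}).$$

*(IV) If $T$ is Lipschitz, $\tau\in L^{4/3}$ and $E_n\asymp\log n$, then $(S_n-E_n)/\sqrt{E_n}\to N(0,1)$.*

**Proof:** If a CLT with norming $\sqrt{E_n}$ holds for some centring, that centring is within $o(\sqrt{E_n})$ of any median. We may therefore use whichever centring is convenient.

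Let $\Phi_i^-$ be the lower approximation of order $m_i$ to $\Phi_i$. By (2.2), $\sum_i(\Phi_i-\Phi_i^-)=O_P(1)$. The $\Phi_i^-$ do not involve $\omega_0$, so they have the same joint law under $\mathbb P$ and $\mu_\Delta$. Hence Lemma 2.3(II) gives, for $L=1$ or $L=\infty$ and locally uniformly in $s$,
$$\int\exp\Big(\frac{\mathbf is}{\sqrt{E_n}}\sum_i\min(\Phi_i,L)\Big)d\mu_\Delta=\exp\Big(\sum_{j\ge1}\Lambda_n(j)\big(e^{\mathbf is\min(j,L)/\sqrt{E_n}}-1\big)\Big)+o(1).\tag{3.2}$$
By Lemma 2.2(II) and (2.5),
$$\Lambda_n(1)\sim\sum_{j\ge1}\Lambda_n(j)\sim\sum_{j\ge1}j\Lambda_n(j)=c_n\sim E_n.\tag{3.3}$$

**(I)** For a finite set $J\subset\mathbb N$ let $\mathcal C(J)=\#\{i\in J:J\cap[i-m_i,i)=\emptyset\}$. Put $I=\{i\ge1:H_i\ge1\}$ and $I'=\{i\le N:\Phi_i^-\ge1\}$.

We first show that $V_n=\mathcal C(I)+o_P(\sqrt{E_n})$. By (2.7) it suffices to compare the contributions of large good $i\in I$. A hit $k$ in excursion $i$ then satisfies $i\le k\le2\bar\tau i$. Since $E_k=O(\log k)$, the excursions $i-m_i,\dots,i$ have total length at most $2\sqrt i+i/E_n^2\le k/E_k$. So only the first hit of excursion $i$ can be counted by $V_n$, and it is not counted unless $i$ is counted by $\mathcal C(I)$.

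Conversely, suppose that $i$ is counted by $\mathcal C(I)$ but its first hit is not counted by $V_n$. Then some $i'\in I$ satisfies $m_i<i-i'\le2\bar\tau i/E_i\le i/2$. We have $H_i\le\phi_{B_i}\circ\sigma^i$ and $\mu(B_{i'})\le C/i$. By Lemma 2.3(I) with $k_i=i$, the number of such pairs is bounded by a variable of mean at most
$$C\sum_{i\le n}\big(\mu(B_i)/E_i+\vartheta^{m_i/3}\big)=O(\log E_n).$$
This proves the claim.

Inserting an element into $J$ affects only that element and its successor in the count $\mathcal C(J)$. So Proposition 2.4 gives $\mathcal C(I)=\mathcal C(I')+o_P(\sqrt{E_n})$. Now
$$\mathcal C(I')=\sum_{i\le N}\min(\Phi_i^-,1)-\sum_{i\le N}R_i,\qquad R_i=1\{i\in I',\ I'\cap[i-m_i,i)\ne\emptyset\}.$$
By (3.2) with $L=1$ and (3.3), the first sum is asymptotically normal, with centring and variance both asymptotic to $E_n$.

The variable $R_i$ depends only on $\omega_{i-2m_i},\dots,\omega_{i+m_i}$. So $R_i$ and $R_j$ are independent when $j-i>3m_j$. By Lemma 2.3(I),
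$$P_n:=\sum_{i<j\le N,\ j-i\le3m_j}\mathbb E\Phi_i\Phi_j\le o(E_n)+C+C\sum_jm_jj^{-2}=o(E_n).$$
Hence $\mathbb E\sum R_i\le P_n$ and $\operatorname{Var}\sum R_i\le3P_n$. The second sum is therefore a constant of size $o(E_n)$ plus $o_P(\sqrt{E_n})$. This proves (I).

**(II)** By Proposition 2.4, formula (3.2) with $L=\infty$ gives the characteristic function of $S_n/\sqrt{E_n}$ up to $o(1)$. After centring, the term $j=1$ contributes the factor $e^{-s^2/2}$ in the limit.

If (3.1) holds, centre at $\sum_{j\le\sqrt{E_n}}j\Lambda_n(j)$. The remaining terms tend to zero, because $|e^{\mathbf isu}-1-\mathbf isu1_{u\le1}|\le C_s\min(u^2,1)$ for $u\ge0$.

Conversely, suppose the CLT holds. Taking moduli in (3.2) shows that $\sum_{j\ge2}\Lambda_n(j)(1-\cos(sj/\sqrt{E_n}))\to0$ uniformly for $s\in[0,1]$. Since $\int_0^1(1-\cos su)\,ds\ge c\min(u^2,1)$, we obtain (3.1).

The first argument also gives the CLT with centring $c_n$, provided that
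$$\sum_{i\le N}\mathbb E\Big[\Phi_i\min\Big(\frac{\Phi_i}{E_n},\frac1{\sqrt{E_n}}\Big);\ \Phi_i\ge2\Big]\to0.\tag{3.4}$$

**(III)** Under (L), (3.4) follows from Lemma 2.2(II). Suppose $\mu(B_n)\asymp1/n$. By (2.5), $c_n-E_n=o(\sqrt{E_n})$ if and only if $\sum_{i\le n}\mathbb E(\tau-i)^+/i=o(\sqrt{\log n})$. As $\mathbb E(\tau-i)^+$ is decreasing, this is the stated condition.

**(IV)** Here (2.5) gives $c_n=E_n+O(1)$, so we need only (3.4). Choose an integer $K$ with $\mu(B_i)\le K/i$. By Lemma 2.1(IV), $r_i^{D+1}\le K/i$ for large $i$. By Lemma 2.2(III), visits to $B_i$ are then at least $c\log i$ apart. So $\Phi_i\ge2$ implies $\Phi_i\le C\tau_i/\log i$.

Each term of (3.4) tends to zero as $n\to\infty$. For large $i\le N$, the $i$-th term is at most a constant times
$$u_i(p)=\mathbb E\Big[\phi_{\hat B(p,K/i)}\min\Big(\frac{\tau_0}{\log^2i},\frac1{\sqrt{\log i}}\Big)\Big].$$
Splitting the sum at $\log i=\tau^{2/3}$ shows that
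$$\sum_{i\ge2}\frac1i\min\Big(\frac{\tau}{\log^2i},\frac1{\sqrt{\log i}}\Big)\le C\tau^{1/3}.$$
By (2.3), $\int\sum_iu_i\,d\mu\le C\,\mathbb E\tau^{4/3}<\infty$. So (3.4) holds for a.e. $p$ by dominated convergence. ∎

## 4 Other rates of shrinking.

**Theorem 4.1.** *Suppose $(T,X,\mu)$ has a tower. For a.e. $p$, a regular target at $p$ satisfies*
$$\frac{S_n-E_n}{\sqrt{E_n}}\to N(0,1)$$
*in each of the following cases.*

*(I) $\tau\in L^2$, with no restriction on the rate of shrinking.*

*(II) Assumption (L) holds, $\mu(B_n)\asymp n^{-\gamma}$ with $0<\gamma<1$, and $\tau\in L^{2/(1+\gamma)}$.*

**Proof:** Formulas (3.2) and (3.3) did not use the rate of shrinking. In both cases Proposition 2.4 applies, and (L) gives (3.4). So the CLT holds with centring $c_n$. In case (I), (2.5) gives $c_n=E_n+O(1)$. In case (II), with $\beta=2/(1+\gamma)$, it gives $c_n-E_n=O(\sum_{i\le n}i^{1-\beta-\gamma})$. This is $o(n^{(1-\gamma)/2})$, because $2-\beta<1/\beta$. ∎

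## 5 The strong Borel–Cantelli property.

**Theorem 5.1.** *Suppose $(T,X,\mu)$ has a tower, and let $a_n\downarrow0$ with $\sum a_n=\infty$. For a.e. $p$, every regular target at $p$ with $\mu(B_n)\asymp a_n$ satisfies $S_n/E_n\to1$ almost surely. If $\mu$ is a hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism, the word "regular" may be omitted.*

Put $A_i=a_1+\dots+a_i$. Fix an integer $K$ and write $\hat B_i(p)=\hat B(p,Ka_i)$. The next lemma shows that a finite set cannot cluster too much around most centres.

**Lemma 5.2.** *For every finite family $F$ of points and every $\lambda>0$,*
$$\sum_i\mu\{p:\#(F\cap\hat B_i(p))\ge\lambda A_i\}\le C\,\#F/\lambda,$$
*where $C$ depends only on $K$ and $N_0$.*

**Proof of Lemma 5.2.** Let $n(p)$ be the largest $i$ for which the inequality in braces holds, or $0$ if there is none. It is bounded, since $A_i\to\infty$.

We select centres in order of decreasing $n(p)\ge1$. A point $p$ with $n(p)=i$ may be selected if $p\notin\hat B_i(p')$ and $p'\notin\hat B_i(p)$ for every $p'$ selected earlier. We pass to $i-1$ when no such point remains.

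None of the selected sets $\hat B_{n(p')}(p')$ contains the centre of another. By Lemma 2.1(I), each point of $F$ lies in at most $N_0$ of them. Therefore
$$\lambda\sum_{p'}A_{n(p')}\le N_0\,\#F,$$
and in particular the selection terminates.

If $n(p)\ge i$, then some selected $p'$ with $n(p')\ge i$ satisfies $p\in\hat B_i(p')$ or $p'\in\hat B_i(p)$. By Lemma 2.1(II),
$$\mu\{p:n(p)\ge i\}\le(N_0+1)Ka_i\,\#\{p':n(p')\ge i\}.$$
The sum over $i$ of the right side is $(N_0+1)K\sum_{p'}A_{n(p')}$. ∎

**Proof of Theorem 5.1.** Multiply the inequality of Lemma 5.2 by $2\lambda$ and integrate over $0<\lambda<1$. Take for $F$ the points of excursion $0$, and take expectations. For a.e. $p$, and every target at $p$ with $\mu(B_i)\asymp a_i$, we obtain
$$\sum_i\mathbb E\min(\phi_{B_i}^2/A_i^2,1)<\infty.\tag{5.1}$$

Fix $v\ge1$, and apply Lemma 2.3 with $k_i=\lceil vi\rceil$ and $L_i=A_i$. By (5.1), $\sum\mathbb EY_i^2/A_i^2<\infty$, and almost surely the truncation changes only finitely many terms. By Lemma 2.2(II), $\mathbb EY_i\sim\alpha_i$, so $\mathbb EZ_n\asymp A_n$. By Lemma 2.3(I),
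$$\operatorname{Var}Z_n\le\sum_{i\le n}\mathbb EY_i^2+CA_n.$$

Let $n_k$ be the first $n$ with $\mathbb EZ_n\ge(1+\varepsilon)^k$. Then $\sum_k\operatorname{Var}Z_{n_k}/(\mathbb EZ_{n_k})^2<\infty$, so $Z_{n_k}\sim\mathbb EZ_{n_k}$ almost surely. As $Z_n$ is monotone and $\varepsilon$ is arbitrary, $Z_n\sim\mathbb EZ_n$. Thus, almost surely,
$$\sum_{i\le n/v}\phi_{B_{\lceil vi\rceil}}\circ\sigma^i\sim\frac{\bar\tau}{v}E_n.\tag{5.2}$$

Put $v_-=\max(1,\bar\tau-\varepsilon)$ and $v_+=\bar\tau+\varepsilon$. For large $i$, excursion $i$ takes place within the time interval $[v_-i,v_+i]$. Up to a bounded error, $S_n$ therefore lies between the sums (5.2) for $v_+$ and $v_-$. Letting $\varepsilon\to0$ proves the first statement.

For an SRB measure, Proposition 8.3(I) and (II) place any target, for large $n$, between two regular targets whose measures are asymptotic to $\mu(B_n)$. This proves the second statement. ∎

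## 6 Applications to dynamical systems.

Combining Theorems 3.1 and 5.1 with the Appendices, we obtain the following.

**Theorem 6.1.** *Let $\mu$ be an ergodic SRB measure without zero Lyapunov exponents for a $C^{1+\alpha}$ diffeomorphism of a closed manifold.*

*(I) Let $a_n\downarrow0$ with $\sum a_n=\infty$. For a.e. $p$, all nested balls about $p$ with $\mu(B_n)\asymp a_n$ have the SBC property.*

*(II) For a.e. $p$, every regular target at $p$ with $\mu(B_n)\sim1/n$ satisfies $\operatorname{med}V_n\sim\log n$ and*
$$\frac{V_n-\operatorname{med}V_n}{\sqrt{\log n}}\to N(0,1).$$

Here SRB measures are understood to have a positive exponent. Regularity is automatic if $\mu$ has a density in $L^{1+\eta}$. In general it can be achieved, at a.e. $p$, by changing $r_n$ by at most $r_n^Q$ for large $n$, with $Q$ as large as we please. This changes $\mu(B_n)$ by a factor $1+o(1)$.

### 6.1 Anosov systems, Hénon maps and billiards

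The following systems have Young towers with exponential tails: Anosov diffeomorphisms and Axiom A attractors with an ergodic SRB measure [Yo], planar dispersing billiards [Yo, Ch], and Hénon maps at Benedicks–Carleson parameters [BY]. By Proposition 8.3(III), all targets made of small enough balls are regular at a.e. centre. So Theorem 4.1(I) gives $(S_n-E_n)/\sqrt{E_n}\to N(0,1)$ for *every* target at a.e. centre.

For stadia, semidispersing billiards and dispersing billiards with cusps, the tower is built from an exponential tower for the first return map to a set $Y$, and $\tau\in L^\beta$ for all $\beta<2$; see [BMT, §§7–8]. Almost every $p$ has a neighbourhood $U$ with $T^kU\subset Y$ for some $k$. Then $\phi_U$ is at most $k$ plus the number of visits of the excursion to $Y$, so (L) holds. Theorems 3.1(III) and 4.1(II) give the same CLT whenever $\mu(B_n)\asymp n^{-\gamma}$ with $0<\gamma\le1$.

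### 6.2 Attractors for which the original CLT fails

We combine the solenoid of [AP] with a slowly mixing map of the type studied in [Ho]. Fix $0<b<1$. Let $f$ be a circle map of degree two, which is $C^2$ with $f'>1$ away from $0$, and which near $0$ has the form
$$f(x)=x+\operatorname{sgn}(x)\,x^2\log^{1+b}(1/|x|).$$
For small $\varepsilon$, the map $T(x,z)=(f(x),\varepsilon z+\frac12e^{2\pi\mathbf ix})$ is an embedding of the solid torus into itself. It is $C^{1+\alpha}$ for every $\alpha<1$.

**Proposition 6.2.** *The map $T$ has an ergodic hyperbolic SRB measure $\mu$. For a.e. $p$ and every target at $p$ with $\mu(B_n)\sim1/n$,*
$$\frac{S_n-c_n}{\sqrt{\log n}}\to N(0,1),\qquad c_n-E_n\asymp(\log n)^{1-b}.$$
*So $(S_n-E_n)/\sqrt{\log n}\to N(0,1)$ if and only if $b>1/2$. For $b<1/2$ we have $\mu(S_n>E_n)\to1$, and no norming of $S_n-E_n$ has limit $N(0,1)$.*

**Proof:** Let $Y$ be the arc which joins the two points of period two and does not contain $0$. The first return map to $Y$ is uniformly expanding with full branches. Its distortion is bounded, because $f''$ is integrable and is comparable at points of the same fundamental domain near $0$.

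The successive preimages of $\partial Y$ approach $0$ like $1/(n\log^{1+b}n)$, and the tail of the return time has the same order. So the return time is integrable, and $T$ has an SRB measure, with exponents $\int\log f'\,d\mu>0$ and $\log\varepsilon$. Since $f'\ge1$ and the fibres contract, (T3) holds.

Lemma 8.1 gives a tower with $\mathbb E(\tau-n)^+\asymp(\log n)^{-b}$. A first return excursion makes boundedly many visits to any compact set which misses the fibre over $0$. So (L) holds at a.e. $p$. Small balls are regular by Proposition 8.3(III). Now apply Theorem 3.1(III) and (2.5). ∎

### 6.3 The exponent 4/3

The next example shows that $V_n$ cannot be replaced by $S_n$ in Theorem 3.1(I), and that the exponent in Theorem 3.1(IV) is optimal.

**Proposition 6.3.** *The map $x\mapsto5x$ of the circle has an invariant measure with a tower such that $\tau\in L^\beta$ for all $\beta<4/3$, and with the following property. At a.e. $p$ there is a regular target with $\mu(B_n)\le1/n$ and $E_n\asymp\log n$ for which no centring of $S_n/\sqrt{E_n}$ converges to $N(0,1)$.*

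**Proof:** We define a random word in the digits $0$ and $2$. It has level $j\ge1$ with probability $16^{-j}$, and level $0$ otherwise. A word of level $0$ is one fair digit. To form a word of level $j$, concatenate $4^j$ independent words conditioned to have level less than $j$, and write the result $2^j$ times.

Let the $\omega_i$ be independent copies of this word, marked with their levels, and let $\tau$ be the length. Let $\pi(\omega)$ have base $5$ expansion $\omega_0\omega_1\cdots$. For $\beta\ge1$, Minkowski's inequality shows that $M_j=\mathbb E[\tau^\beta;\text{level}\le j]$ satisfies
$$M_j\le\big(1+2(8^\beta/16)^j\big)M_{j-1}.$$
So $\tau\in L^\beta$ for $\beta<4/3$. Defining $\mu$ by (T2), we have a tower. The entropy $h$ of $\mu$ is positive, because the level $0$ digits are conditionally independent and have positive frequency.

The cylinder $C_u$ of length $u$ about $p$ agrees with $B(p,5^{-u})$ on the support of $\mu$. The boundary of this ball is at distance at least $5^{-u}/2$ from the support. By the Shannon–McMillan–Breiman theorem, (2.1) holds at a.e. $p$. Hence these radii satisfy (A).

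Let $B_n$ be the first $C_u$ with $\mu(C_u)\le1/n$. Its length is $u_n\sim(\log n)/h$, and
$$E_n=\sum_{u\le u_n}\big(1-\mu(C_u)/\mu(C_{u-1})\big)+O(1).$$
By martingale convergence and Breiman's ergodic theorem, the summands have a Cesàro limit. It is positive since $h>0$. Hence $E_n\sim c\log n$ with $c>0$.

Given a large $u$, put $B=C_u$ and choose $q=4^j$ with $2u\le q<8u$. Let $F_j$ be the event that some $\omega_i$ with $|i|\le4^j$ has level at least $j$. Since $\sum\mathbb P(F_j)<\infty$, Lemma 2.1(III) applies to the indicators of $\bigcup_{j\ge J}F_j$. It gives $\mathbb E[\phi_B;F_j]=o(\mu(B))$.

Consider the event that $\omega_0,\dots,\omega_{q-1}$ all have level less than $j$ and one of the first $q/2$ excursions visits $B$. By Bonferroni's inequality and Lemma 2.2, its probability is at least
$$\frac q2\Big(\mathbb P(\phi_B\ge1)-\mathbb E[\phi_B;F_j]-\sum_{i=1}^q\mathbb E[\phi_B\cdot\phi_B\circ\sigma^i]\Big)\ge\frac q4\mu(B).$$
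On this event the word $\omega_0\cdots\omega_{q-1}$ contains the word defining $B$. So a word of level $j$ contains it at least $2^j\ge\sqrt u$ times with probability at least $q\mu(B)/4$. Therefore
$$\mathbb P(\phi_B\ge\sqrt u)\ge\mu(B)/(32u).$$
Sum this over the $i$ with $\sqrt n\le b_i\le n$, for which $u\asymp E_n$. The left side of (3.1) is at least $c'(E_n-E_{\lfloor\sqrt n\rfloor})/\log n$, which does not tend to zero. ∎

## 7 Discussion.

Some questions remain. The measure in Proposition 6.3 is not an SRB measure, and we do not know whether (3.1) can fail for an SRB measure of a diffeomorphism. We also do not know whether Assumption (A) can be removed from Theorem 6.1(II) for every singular SRB measure.

An exceptional set of centres is unavoidable. At a neutral fixed point even the Borel–Cantelli property can fail [Ki, HNPV]. It would be interesting to estimate the dimension of this set.

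## 8 Appendices

### 8.1 Construction of towers

A *Gibbs tower* is defined like a tower, but with $\mathbb P$ replaced by a shift invariant measure $\nu$. We require that $g(a|\omega)=\nu(\omega_0=a\mid\omega_1,\omega_2,\dots)$ satisfies
$$|\log g(a|\omega)-\log g(a|\omega')|\le C\theta^m$$
whenever $\omega_j=\omega_j'$ for $1\le j\le m$, where $m\ge0$.

A tower in the sense of Young [Yo], coded by its two-sided itineraries, is a Gibbs tower. The condition on $g$ is bounded distortion. Condition (T3) follows from the product structure, forward contraction on stable leaves and backward contraction on unstable leaves.

**Lemma 8.1.** *The excursions of a Gibbs tower can be grouped into blocks which form a tower. If $F\ge0$ is a function of $\omega_0$ in $L^\beta(\nu)$, $\beta\ge1$, its sum over a block is in $L^\beta$. The new return time $\tau'$ satisfies*
$$\int(\tau-n)^+d\nu\le\mathbb E(\tau'-n)^+\le C\int(\tau-\sqrt n)^+d\nu+Ce^{-c\sqrt n}.$$

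**Proof:** We follow [La, Be, CFF]. Let $g_m$ be $g$ with the coordinates after $\omega_m$ replaced by a fixed symbol. Then $|\log(g_m/g_{m-1})|\le\varepsilon_m:=C\theta^{m-1}$. Put $\Pi_m=\exp(-2\sum_{j>m}\varepsilon_j)$ and $\Pi_{-1}=0$. Define
$$\lambda_m=\Pi_m-\Pi_{m-1},\qquad\lambda_mq_m=\Pi_mg_m-\Pi_{m-1}g_{m-1}.$$
Then $g=\sum_{m\ge0}\lambda_mq_m$. Each $q_m$ is a probability kernel depending only on $\omega_1,\dots,\omega_m$, and $0\le q_m\le\frac32g_m\le C\nu(\omega_0=a)$.

Given $\omega$, attach independent labels $K_j$, where $K_j=m$ has probability $\lambda_mq_m/g$ evaluated at $\sigma^j\omega$. Then $K_j$ has law $(\lambda_m)$ and is independent of all symbols and labels to its right. So the labels are i.i.d. Given all labels and the symbols to its right, $\omega_j$ has law $q_{K_j}$.

Call $j$ a *cut* if $K_{j-u}\le u$ for all $u\ge0$. The cuts form a renewal process with renewal sequence $\prod_{u<n}\Pi_u$. This sequence converges exponentially fast to a positive limit. By Kendall's renewal theorem, the gap $h$ between cuts has an exponential tail.

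No symbol at or to the left of a cut uses a symbol to its right. So, given a cut at $-1$, the words between successive cuts are i.i.d. Take them as the new symbols. Conditions (T1) and (T3) are inherited, and (T2) is Kac's formula.

Given the labels, Minkowski's inequality bounds the $\beta$-th moment of the block sum of $F$ by $Ch^\beta\int F^\beta d\nu$. Finally, with sums taken over the block,
$$\sum(\tau_j-n)^+\le(\tau'-n)^+\le\sum(\tau_j-\sqrt n)^++\sqrt n\,(h-\sqrt n)^+.$$
Kac's formula gives the last claim. ∎

**Proposition 8.2.** *Every ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism of a closed manifold has a tower. So does every non-atomic ergodic hyperbolic equilibrium state of a Hölder potential.*

**Proof:** We use three known facts.

1. There is a two-sided countable Markov shift with a Hölder semiconjugacy to $T$. The measure $\mu$ lifts to an ergodic measure $\hat\mu$ on an irreducible component, and projection preserves the entropy of invariant measures [Sa1, BO1].
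2. The potential, which is $-\log|\det DT|_{E^u}|$ in the SRB case, lifts to a bounded Hölder function for which $\hat\mu$ is an equilibrium state [Sa2, BO1, BO2]. In the SRB case this uses Pesin's formula and Ruelle's inequality.
3. For such an equilibrium state, the logarithm of the conditional probability of a symbol given the future has exponentially decaying variations on cylinders of length at least two [BS]; see also [BCS, Appendix B].

Induce on a symbol of positive measure. The first return map is the full shift on the loops at that symbol. Its return time is integrable by Kac's lemma. Summing fact 3 along a loop gives the condition on $g$, and Hölder continuity of the semiconjugacy gives (T3). This is a Gibbs tower, and Lemma 8.1 applies. ∎

### 8.2 Assumption (A)

Write $A(p,r,\delta)=\{x:|d(x,p)-r|\le\delta\}$. Part (I) below is a variant of the observation of [PUZ] that most radii have thin annuli.

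**Proposition 8.3.** *(I) Suppose (2.1) holds at $p$, and let $Q>1$. There is a closed set of radii on which (A) holds with uniform constants, and which meets $[r-r^Q,r]$ and $[r,r+r^Q]$ for all small $r$.*

*(II) Let $\mu$ be a hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism. For a.e. $p$, (2.1) holds, and $\mu(B(p,r+r^Q))\sim\mu(B(p,r-r^Q))$ as $r\to0$ for all large $Q$.*

*(III) For a.e. $p$, (A) holds uniformly for all small radii in each of these cases: $\mu$ has a density in $L^{1+\eta}$; $\mu$ is the SRB measure of an Axiom A attractor or of the solenoid of Section 6.2; $\mu$ is the SRB measure of a Benedicks–Carleson Hénon map.*

**Proof:** (I) Apply the Hardy–Littlewood inequality on $\mathbb R$ to the distribution of $d(\cdot,p)$. Each of the two intervals contains a radius $u$ with $\mu(A(p,u,\delta))\le Cu^{-Q}\delta$ for all $\delta$. This is at most $C\delta^{1/2}$ when $\delta\le u^{2Q}$. For larger $\delta$, (2.1) gives the bound $C\delta^{\kappa/2Q}$. Take the closure of the set of these $u$.

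(II) In a small coordinate ball, consider curves of bounded length and bounded $C^{1+\alpha}$ norm, whose unit tangents are all close to one vector. Let $\lambda$ be an integral of their arclength measures against a finite measure. We claim that for some $\kappa>0$ and $\lambda$-a.e. $p$,
$$\sup_r\lambda(A(p,r,\delta))\le C(p)\delta^\kappa.\tag{8.1}$$

Regard $\lambda$ as a measure on pairs $(x,v)$ of a point and a unit tangent. Let $F(p,x,v)$ be the derivative of $\frac12d(p,\cdot)^2$ at $x$ along $v$. As $p$ moves along one of the curves, $F$ has derivative at most $-1/2$. So $\lambda\{p:|F(p,x,v)|\le u\}\le Cu$. By Fubini's theorem and the Borel–Cantelli lemma along $u=2^{-k}$, for $\lambda$-a.e. $p$,
$$\lambda\{(x,v):|F(p,x,v)|\le u\}\le C(p)u^{1/2}.$$

Cut each curve into $O(u^{-1/\alpha})$ arcs on which $F(p,\cdot)$ varies by less than $u/2$. An arc on which $|F|$ somewhere exceeds $u$ meets the annulus in length $O(\delta/u)$. Hence
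$$\lambda(A(p,r,\delta))\le C(p)u^{1/2}+C\delta u^{-1-1/\alpha}.$$
Taking $u=\delta^{\alpha/(2+2\alpha)}$ proves (8.1).

For an SRB measure, local unstable manifolds are $C^{1+\alpha}$, after decreasing $\alpha$ if necessary, and they carry absolutely continuous conditional measures. Sort points by their position, by the size, norm and direction of their unstable manifold, and by the value of the density. Foliate the unstable discs by parallel curves. This covers almost all of $X$ by countably many sets $\Gamma$ such that $\mu|_\Gamma\le\lambda$ for some $\lambda$ as above.

Let $p$ be a density point of $\Gamma$ satisfying (8.1) and Lemma 2.1(IV). Then (2.1) holds, and
$$\mu(A(p,r,r^Q))\le C(p)r^{\kappa Q}+\mu(B(p,r+r^Q)\setminus\Gamma)=o\big(\mu(B(p,r+r^Q))\big)$$
as soon as $\kappa Q>D+1$.

(III) The first case is Hölder's inequality. In the second, the unstable bundle is continuous and its leaves are uniformly $C^{1+\alpha}$. The conditional densities are locally bounded, away from the fibre over $0$ in the case of the solenoid. So $\Gamma$ may be taken to be a neighbourhood of $p$, and (8.1) is the claim.

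For Hénon maps, the measure $\mu_0$ on the base of the tower has bounded densities on unstable curves, so $\mu_0(B(x,s))\le Cs$. Let $L$ be a Lipschitz constant for $T^{-1}$ on the attractor. The exponential tail gives, for all $x$ and $s$,
$$\mu(B(x,s))\le C\sum_\ell\min(L^\ell s,e^{-c\ell})\le Cs^\kappa.$$

The integral $\int\sup_{r\le1}\mu(A(p,r,\delta))^3d\mu(p)$ is at most the $\mu^{\otimes4}$ measure of the set of $(p,x_1,x_2,x_3)$ such that the $x_i$ lie in a common annulus $A(p,r,\delta)$ with $r\le1$. Put $u=\delta^{1/4}$. Triples with two points within distance $u$ have measure $O(u^\kappa)$.

For small $\delta$, any other triple in such an annulus spans a triangle of area at least $cu^3$. The two conditions $|p-x_i|^2-|p-x_1|^2=O(\delta)$ are affine in $p$, so they confine $p$ to a set of diameter $O(\delta/u^3)=O(u)$. The integral is therefore $O(\delta^{\kappa/4})$. The Borel–Cantelli lemma along $\delta=2^{-k}$ completes the proof. ∎
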